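\documentclass[a4paper,11pt]{elsarticle}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage{cleveref}

\declaretheorem[name=Theorem]{thm}
\newtheorem{proposition}{Proposition}
\crefname{thm}{Theorem}{Theorems}
\Crefname{thm}{Theorem}{Theorems}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{A fundamental gap theorem for convex potentials on lattices of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a discrete fundamental gap theorem that is uniform in the dimension. Let $H=L+W$, where $L$ is the Dirichlet Laplacian of a box in $\Z^n$ and the discrete Hessian of $W$ lies between $\alpha$ and $\beta$, apart from arbitrary convex functions of single coordinates. Then the spectral gap satisfies $\gamma^2\geq 2\alpha-5\beta^{3/2}$, and the ground state is log-concave whenever this bound is positive. The leading constant and the exponent $3/2$ are optimal. Some correction is unavoidable, since convex potentials on $\Z^2$ with arbitrarily small Hessian can have exponentially small gaps. The proof uses a matrix-valued modulus of concavity. It also gives a gap bound in terms of the diameter, and a constant gap for stoquastic Hamiltonians on the hypercube with non-local interactions.
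\end{abstract}
\end{frontmatter}

\section{Introduction}
This paper concerns the spectral gap $\gamma(H)=\lambda_1-\lambda_0$ of a stoquastic Hamiltonian $H=L+W$, where $L$ is a graph Laplacian and $W$ is a convex potential. For the operator $-\nabla^2+W$ on a convex domain in $\R^n$ with Dirichlet boundary, convexity controls the gap in every dimension. Brascamp and Lieb \cite{BL} showed that the ground state $u_0$ is log-concave, and their results give $\gamma\geq\sqrt{2\alpha}$ when the Hessian of $W$ is at least $\alpha$. Andrews and Clutterbuck \cite{AC} proved that $\gamma\geq 3\pi^2/D^2$ on a domain of diameter $D$. Bounds of this kind underlie recent quantum algorithms for convex optimization \cite{Lee,GANW}.

The corresponding results on graphs are one-dimensional. Ashbaugh and Benguria \cite{AB} treated symmetric single wells on a path. Jarret and Jordan \cite{JJ14} treated convex potentials on a path and convex functions of the Hamming weight on the hypercube, which reduce to a weighted path. In \cite{JJ}, they carried the method of \cite{AC} over to strongly convex subgraphs of homogeneous graphs. Their bound for $L+W$ contains a constant depending on the unknown eigenvectors, which they estimate for paths with log-concave ground states. They leave two problems open: to deduce concavity of $\log u_0$ from convexity of $W$, and to obtain gap bounds in higher dimensions. Braida, Bermot, and Apers \cite{BBA} recently solved the first problem in one dimension, and note that the multivariate argument of \cite{BL} does not transfer to the lattice.

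We address both problems for the strongly convex subgraphs of $\Z^n$, which are the boxes. Throughout, $S\subset\Z^n$ is a finite box with at least two vertices and $L$ is its Dirichlet Laplacian. Write $\Delta_a\phi(x)=\phi(x+a)-\phi(x)$. A \textit{frame} is a choice of $a_i\in\{e_i,-e_i\}$ for each $i$, and given a frame we set $I(x)=\{i\mid x+a_i\in S\}$. For $0\leq\alpha\leq\beta$, we call $W:S\longrightarrow\R$ \textit{$(\alpha,\beta)$-convex} if, for every frame and every $x\in S$, there is a symmetric matrix $K$ indexed by $I(x)$, with spectrum in $[\alpha,\beta]$, such that
\begin{equation}\label{eqn:convex}
\Delta_{a_i}\Delta_{a_j}W(x)=K_{ij}\ \text{ for } i\neq j,\qquad
\Delta_{a_i}\Delta_{a_i}W(x)\geq K_{ii}\ \text{ whenever } x+2a_i\in S.
\end{equation}
A quadratic potential whose Hessian has spectrum in $[\alpha,\beta]$ is $(\alpha,\beta)$-convex. The property survives the addition of any sum $\sum_i V_i(x_i)$ of convex functions, however steep. No symmetry or locality is required.

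Our main theorem, proved in \Cref{sec:gap}, is the following.

\begin{restatable}{thm}{gapbound}\label{thm:gap}
Let $S$ be a box in $\Z^n$ and let $W$ be $(\alpha,\beta)$-convex. Then $H=L+W$ satisfies
\begin{equation*}
\gamma(H)^2\geq 2\alpha-5\beta^{3/2}.
\end{equation*}
\end{restatable}

The first term is the continuum bound, with its sharp constant. The second is the cost of the lattice, and it depends on neither $n$ nor $S$. This uniformity is the main point. Comparing eigenvalues with those of a continuum operator, or of a sum of one-dimensional operators, produces an error from every coordinate, and in high dimension the total exceeds the gap. The exponent $3/2$ cannot be raised even for $n=1$ (\Cref{sec:oscillator}). Along the way we obtain a lattice version of the Brascamp--Lieb theorem, in which $-\log u_0$ is convex in the same sense as $W$:

\begin{restatable}{thm}{concave}\label{thm:concave}
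Let $W$ be $(\alpha,\beta)$-convex with $\alpha>\beta^{3/2}/\sqrt2$. Then, for every frame and every $x\in S$, the function $-\log u_0$ satisfies \cref{eqn:convex} in place of $W$, with a positive definite matrix $K$.
\end{restatable}

The hypercube is a box, and on it $L$ differs from the combinatorial Laplacian by a constant. Let $x^i$ denote $x$ with bit $i$ flipped. Define the \textit{interaction matrix} of $W$ at $x$ to have zero diagonal and off-diagonal entries $W(x^{ij})-W(x^i)-W(x^j)+W(x)$. In \Cref{sec:hypercube}, the same method gives:

\begin{restatable}{thm}{hypercube}\label{thm:hypercube}
Let $S=\{0,1\}^n$. Suppose that, at every vertex, the spectrum of the interaction matrix of $W$ lies in an interval of length $\beta<1$. Then $\gamma(H)\geq 2\sqrt{1-\beta}$.
\end{restatable}

At $\beta=0$ this is the tight bound $\gamma\geq2$ for the hypercube recovered in \cite{JJ}. The potential may contain arbitrary longitudinal fields and interactions of every order. By comparison, perturbative gap bounds such as \cite{BDL} assume local interactions, and the bound of \cite{RT} assumes a Lee--Yang structure. Spectral hypotheses like ours are known to give rapid mixing of classical Glauber dynamics \cite{EKZ,AJKPV}.

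In \Cref{sec:diameter} we turn to potentials that are convex but not strictly so. For these we recover the order of the bound in \cite{AC}, provided that the coupling between coordinates is weak enough:

\begin{restatable}{thm}{diameter}\label{thm:diameter}
Let $S$ have Euclidean diameter $D\geq14$, and let $W$ be $(0,\beta)$-convex with $\beta\leq D^{-8/3}$. Then $\gamma(H)\geq 3/D^2$.
\end{restatable}

Some relation between $\beta$ and the other parameters is needed in both \Cref{thm:gap} and \Cref{thm:diameter}. The literal discrete analogue of the fundamental gap conjecture is false in the plane:

\begin{restatable}{thm}{counter}\label{thm:counter}
For every $\beta>0$ there is a $c>0$ with the following property. For all large even $m$, some box in $\Z^2$ of diameter at most $3m$ carries a quadratic $(c/m^2,\beta)$-convex potential with $\gamma(H)\leq e^{-cm}$.
\end{restatable}

Our approach replaces the scalar modulus of concavity of \cite{JJ} by a matrix, whose positivity is the signature condition in the theory of Lorentzian polynomials \cite{BH,ALOV}. The difficulty is that a convex potential which couples the coordinates does not preserve this condition. The error is proportional to the diagonal of the matrix, which is large near the boundary of $S$. The new idea is to truncate the diagonal at height $\sqrt{\beta/2}$. Below that height the error is of order $\beta^{3/2}$, and above it the Laplacian supplies a compensating gain. The result is a Bochner-type inequality, \Cref{prop:bochner}. Log-concavity follows from it by the continuity method, as in \cite{SWYY}. The gap follows by summing it and using an identity of Boudou, Caputo, Dai Pra, and Posta \cite{BCDP}.

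\section{Preliminaries}
We fix notation for ground states in \Cref{ssec:laplacian} and define the matrix modulus in \Cref{ssec:modulus}.

\subsection{Dirichlet Laplacians}\label{ssec:laplacian}
The graph $\Z^n$ has edge generating set $\mathcal{K}=\{\pm e_1,\dots,\pm e_n\}$. We extend vectors in $\ell^2(S)$ by zero and write $A\phi(x)=\sum_{a\in\mathcal{K}}\phi(x+a)$, so that $L=2n-A$ on $S$. A sum over $y\sim x$ runs over the neighbors of $x$ that lie in $S$.

The lowest eigenvalue $\lambda_0$ of $H$ is simple, and its normalized eigenvector $u_0$ is positive on $S$. Put $V=2n+W-\lambda_0$. If $Hu=(\lambda_0+\gamma)u$, then
\begin{equation}\label{eqn:eigen}
Au_0=Vu_0\quad\text{and}\quad Au=(V-\gamma)u\qquad\text{on } S.
\end{equation}
For $f:S\longrightarrow\R$, define
\begin{equation*}
\E(f)=\frac12\sum_{x\in S}\sum_{y\sim x}u_0(x)u_0(y)\left(f(y)-f(x)\right)^2=\left\langle fu_0,(H-\lambda_0)fu_0\right\rangle.
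\end{equation*}
Then $\gamma(H)$ is the minimum of $\E(f)/\sum_x u_0^2f^2$ over nonzero $f$ with $\sum_x u_0^2f=0$. It is attained at $f=u_1/u_0$, where $u_1$ is an eigenvector for $\lambda_1$.

\subsection{A matrix modulus of concavity}\label{ssec:modulus}
Reflections of the coordinates carry boxes to boxes and preserve $(\alpha,\beta)$-convexity. We therefore state our definitions and propositions in the frame $a_i=e_i$; they apply equally in every other frame. Since $S$ is a box, $x+e_i+e_j\in S$ for all distinct $i,j\in I(x)$. For $x\in S$, let
\begin{equation*}
\rho_i(x)=\frac{u_0(x+e_i)}{u_0(x)},\qquad
\Omega_{ij}(x)=1-\frac{u_0(x)\,u_0(x+e_i+e_j)}{u_0(x+e_i)\,u_0(x+e_j)}\quad (i,j\in I(x)).
\end{equation*}
We call $\Omega(x)$ the \textit{matrix modulus of concavity} of $u_0$. It satisfies $\Omega_{ij}=1-\exp(\Delta_{e_i}\Delta_{e_j}\log u_0)$ when $x+e_i+e_j\in S$, and $\Omega_{ii}=1$ when $x+2e_i\notin S$. Note also that
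\begin{equation}\label{eqn:rho}
\rho_i(x+e_k)=\rho_i(x)\left(1-\Omega_{ik}(x)\right)\qquad (i,k\in I(x)).
\end{equation}

Fix $0<\eps<1$. The \textit{truncated modulus} $M(x)$ is the matrix with entries
\begin{equation*}
M_{ij}(x)=\Omega_{ij}(x)\ \text{ for } i\neq j,\qquad M_{ii}(x)=\min\{\Omega_{ii}(x),\eps\}.
\end{equation*}
An index $i\in I(x)$ is \textit{soft} at $x$ if $\Omega_{ii}(x)\leq\eps$, and \textit{stiff} otherwise. If $i$ is soft, then $x+2e_i\in S$.

We write $X\succeq0$ when $X$ is positive semidefinite, and $X\circ Y$ for the entrywise product. By Schur's theorem, $X\circ Y\succeq0$ whenever $X,Y\succeq0$. If $M\succeq0$, this has two consequences. First,
\begin{equation}\label{eqn:schur}
K\preceq\beta \implies K\circ M\preceq\beta\operatorname{diag}(M)\preceq\beta\eps\qquad(\beta\geq0).
\end{equation}
Second, all entries of $M$ lie in $[-\eps,\eps]$. Hence any power series with non-negative coefficients and radius of convergence at least $1$, applied entrywise to $M$, gives a positive semidefinite matrix.

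\section{Main Results}
\subsection{Concavity of the ground state}\label{sec:concave}
Let $W$ be $(\alpha,\beta)$-convex. For $x\in S$ and $i\in I(x)$, define
\begin{equation}\label{eqn:c}
c_i(x)=\begin{cases}
\alpha-\beta\eps & \text{if $i$ is soft at $x$}\\
\alpha-\beta+p_i\,\rho_i(x)+q_i/\rho_i(x) & \text{if $i$ is stiff at $x$,}
\end{cases}
\end{equation}
where
\begin{equation*}
p_i=\eps\left(2\Omega_{ii}(x)-\Omega_{ii}(x)^2-\eps\right),\qquad
q_i=\begin{cases}\eps^2 & \text{if } x-e_i\in S\\ 2\eps & \text{if } x-e_i\notin S.\end{cases}
\end{equation*}
These coefficients play the role of a curvature. For a stiff index we have $\eps<\Omega_{ii}\leq1$, so $p_i\geq\eps^2(1-\eps)$ and
\begin{equation*}
p_i\rho_i+q_i/\rho_i\geq2\eps^2\sqrt{1-\eps}\geq2\eps^2(1-\eps).
\end{equation*}
Consequently, in both cases of \cref{eqn:c},
\begin{equation}\label{eqn:clower}
c_i(x)\geq\alpha-\beta\eps\qquad\text{provided that } 2\eps^2\geq\beta.
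\end{equation}

\begin{proposition}\label{prop:bochner}
Suppose that $W$ is $(\alpha,\beta)$-convex and that $M(y)\succeq0$ for all $y\in S$. Let $Hu=(\lambda_0+\gamma)u$, where $u=0$ is allowed. Put $f=u/u_0$ and $\nabla f(y)=(\Delta_{e_i}f(y))_{i\in I(y)}$, and define
\begin{equation*}
\Phi_y(z)=2\langle z,\nabla f(y)\rangle-\langle z,M(y)z\rangle,\qquad G(y)=\sup_{z\in\R^{I(y)}}\Phi_y(z).
\end{equation*}
If $x\in S$ and $M(x)w=\nabla f(x)$, then
\begin{equation}\label{eqn:bochner}
\sum_{y\sim x}u_0(y)\left(G(y)-G(x)\right)\geq u_0(x)\Big(\sum_{i\in I(x)}c_i(x)w_i^2-2\gamma G(x)\Big)+\sum_{y\sim x}u_0(y)\left(f(y)-f(x)\right)^2.
\end{equation}
\end{proposition}

\begin{proof}
The vector $w$ maximizes $\Phi_x$, so $G(x)=\langle w,\nabla f(x)\rangle$. We transport $w$ to the neighbors of $x$ and use it there as a test vector. Write $\rho_i=\rho_i(x)$. Set $v_i=w_i/\rho_i$ for $i\in I(x)$, and $v_i=0$ otherwise. Sums over $i$ and $j$ run through $I(x)$, and ``soft'' and ``stiff'' refer to the vertex $x$. For $y\in S$, define
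\begin{equation*}
w^y=(v_i\rho_i(y))_{i\in I(y)},\qquad \eta(y)=\sum_i v_i\rho_i(y),\qquad
N_i(y)=\max\Big\{u_0(y+2e_i),\,(1-\eps)\frac{u_0(y+e_i)^2}{u_0(y)}\Big\}.
\end{equation*}
Thus $w^x=w$, and $N_i(y)=u_0(y)\rho_i(y)^2(1-M_{ii}(y))$ for $i\in I(y)$. Expanding the definition of $\Phi_y$ gives
\begin{equation}\label{eqn:Phi}
\begin{split}
u_0(y)\Phi_y(w^y)={}&2\sum_i v_iu(y+e_i)-u_0(y)\left(2f(y)\eta(y)+\eta(y)^2\right)\\
&+\sum_{i\neq j}v_iv_ju_0(y+e_i+e_j)+\sum_i v_i^2N_i(y).
\end{split}
\end{equation}
By \cref{eqn:rho}, we also have
\begin{equation}\label{eqn:eta}
\eta(y+e_k)-\eta(y)=-\left(\Omega(y)w^y\right)_k\qquad(k\in I(y)).
\end{equation}

\paragraph{Linearization} For $y\in\Z^n$, let
\begin{equation*}
n_i(y)=\begin{cases}
u_0(y+2e_i) & \text{if $i$ is soft}\\
(1-\eps)\left(2\rho_iu_0(y+e_i)-\rho_i^2u_0(y)\right) & \text{if $i$ is stiff.}
\end{cases}
\end{equation*}
Then $n_i(x)=N_i(x)$, and $n_i(y)\leq N_i(y)$ for $y\in S$. For stiff $i$ we have the stronger inequality
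\begin{equation}\label{eqn:tangent}
N_i(y)-n_i(y)\geq(1-\eps)\,u_0(y)\left(\rho_i(y)-\rho_i\right)^2.
\end{equation}
Now define, for $y\in\Z^n$,
\begin{equation*}
\begin{split}
\Lambda(y)={}&2\sum_i v_iu(y+e_i)-2\eta(x)u(y)-2\left(f(x)+\eta(x)\right)\sum_i v_iu_0(y+e_i)\\
&+\left(2f(x)\eta(x)+\eta(x)^2\right)u_0(y)+\sum_{i\neq j}v_iv_ju_0(y+e_i+e_j)+\sum_i v_i^2n_i(y).
\end{split}
\end{equation*}
This is a linear combination of translates of $u$ and $u_0$ with constant coefficients. Put $t(y)=f(x)+\eta(x)-f(y)-\eta(y)$. Subtracting $\Lambda(y)$ from \cref{eqn:Phi} shows that, for $y\in S$,
\begin{equation}\label{eqn:remainder}
u_0(y)\Phi_y(w^y)=\Lambda(y)+u_0(y)\left(\left(f(y)-f(x)\right)^2-t(y)^2\right)+\sum_i v_i^2\left(N_i(y)-n_i(y)\right).
\end{equation}
In particular, $\Lambda(x)=u_0(x)G(x)$.

\paragraph{The potential} Every point at which $\Lambda(x)$ evaluates $u$ or $u_0$ lies in $S$, so \cref{eqn:eigen} applies to each term of $A\Lambda(x)$. Let $g_i=\Delta_{e_i}W(x)$ and $B_{ij}=\Delta_{e_i}\Delta_{e_j}W(x)$. Then $V(x+e_i)=V(x)+g_i$ and $V(x+e_i+e_j)=V(x)+g_i+g_j+B_{ij}$. The terms containing $\gamma$ add up to
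\begin{equation*}
-2\gamma\Big(\sum_i v_iu(x+e_i)-\eta(x)u(x)\Big)=-2\gamma u_0(x)G(x).
\end{equation*}
For both soft and stiff $i$, the coefficient of $g_i$ is
\begin{align*}
&2v_i\Big(u(x+e_i)-\left(f(x)+\eta(x)\right)u_0(x+e_i)+\sum_{j\neq i}v_ju_0(x+e_i+e_j)+v_iN_i(x)\Big)\\
&\qquad=2v_iu_0(x+e_i)\left(\nabla f(x)-M(x)w\right)_i=0.
\end{align*}
Hence $A\Lambda(x)=u_0(x)\left((V(x)-2\gamma)G(x)+P\right)$, where
\begin{equation*}
P=\sum_{i\neq j}B_{ij}\left(1-M_{ij}(x)\right)w_iw_j+\sum_{i\text{ soft}}B_{ii}\left(1-M_{ii}(x)\right)w_i^2.
\end{equation*}
Let $K$ be the matrix in \cref{eqn:convex}. By \cref{eqn:schur},
\begin{equation}\label{eqn:P}
\begin{split}
P&\geq\left\langle w,\left(K-K\circ M(x)\right)w\right\rangle-(1-\eps)\sum_{i\text{ stiff}}K_{ii}w_i^2\\
&\geq(\alpha-\beta\eps)\sum_{i\text{ soft}}w_i^2+(\alpha-\beta)\sum_{i\text{ stiff}}w_i^2.
\end{split}
\end{equation}

\paragraph{The neighbors} We claim that each of the $2n$ points $y=x\pm e_k$ satisfies
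\begin{equation}\label{eqn:neighbor}
u_0(y)G(y)\geq\Lambda(y)+u_0(y)\left(f(y)-f(x)\right)^2+r(y),
\end{equation}
where the two terms with a factor $u_0(y)$ are read as zero if $y\notin S$. Here $r(y)=0$ unless $k$ belongs to $I(x)$ and is stiff, in which case
\begin{equation*}
r(x+e_k)=u_0(x)\,p_k\rho_kw_k^2,\qquad r(x-e_k)=u_0(x)\,q_kw_k^2/\rho_k=q_kv_k^2\,u_0(x+e_k).
\end{equation*}
Summing \cref{eqn:neighbor} over the $2n$ points, and using \cref{eqn:P} together with $V(x)u_0(x)=\sum_{y\sim x}u_0(y)$, gives \cref{eqn:bochner}. It remains to check the claim.

\paragraph{Case 1, $y=x+e_k\notin S$} Here $\Lambda(y)$ evaluates $u$ and $u_0$ only outside $S$, and $k\notin I(x)$. Both sides vanish.

\paragraph{Case 2, $y=x+e_k\in S$} We have $f(y)-f(x)=(M(x)w)_k$, so \cref{eqn:eta} gives
\begin{equation*}
t(y)=\left(\Omega_{kk}(x)-M_{kk}(x)\right)w_k.
\end{equation*}
If $k$ is soft, then $t(y)=0$ and the claim follows from \cref{eqn:remainder}. If $k$ is stiff, write $\omega=\Omega_{kk}(x)$. By \cref{eqn:rho,eqn:tangent},
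\begin{equation*}
v_k^2\left(N_k(y)-n_k(y)\right)-u_0(y)t(y)^2\geq u_0(y)\left((1-\eps)\omega^2-(\omega-\eps)^2\right)w_k^2=r(y),
\end{equation*}
and the claim again follows from \cref{eqn:remainder}.

\paragraph{Case 3, $y=x-e_k\in S$} Now $k\in I(y)$. Write
\begin{equation*}
d=1-\Omega_{kk}(y),\qquad \nu=1-M_{kk}(y)=\max\{d,1-\eps\},\qquad t=t(y).
\end{equation*}
By \cref{eqn:eta}, $t=(\nabla f(y)-\Omega(y)w^y)_k$, and so $(\nabla f(y)-M(y)w^y)_k=t+(\nu-d)w^y_k$. We use the corrected test vector $w^y+te_k$, for which
\begin{equation*}
\Phi_y(w^y+te_k)-\Phi_y(w^y)-t^2=\nu t^2+2t(\nu-d)w^y_k\geq-\frac{(\nu-d)^2}{\nu}\,(w^y_k)^2.
\end{equation*}
Combine this with \cref{eqn:remainder}. If $k\notin I(x)$, then $w_k^y=0$ and the claim follows. Otherwise, $N_k(y)=u_0(y)\rho_k(y)^2\nu$ and $u_0(y)\rho_k(y)^2d=u_0(x+e_k)$, so we obtain
\begin{equation*}
u_0(y)G(y)\geq\Lambda(y)+u_0(y)\left(f(y)-f(x)\right)^2+v_k^2\Big(\Big(2-\frac d\nu\Big)u_0(x+e_k)-n_k(y)\Big).
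\end{equation*}
If $k$ is soft, then $n_k(y)=u_0(x+e_k)$, and the last term is non-negative because $d\leq\nu$. If $k$ is stiff, then $n_k(y)=(1-\eps)(2-d)u_0(x+e_k)$, and we need
\begin{equation*}
2-\frac d\nu-(1-\eps)(2-d)\geq\eps^2.
\end{equation*}
As a function of $d$, the left side decreases on $[0,1-\eps]$, increases on $[1-\eps,\infty)$, and equals $\eps^2$ at $d=1-\eps$.

\paragraph{Case 4, $y=x-e_k\notin S$} Only the terms of $\Lambda(y)$ that involve the index $k$ can be nonzero. If $k\notin I(x)$, there are none and both sides vanish. Otherwise,
\begin{align*}
\Lambda(y)&=2v_k\Big(u(x)-\left(f(x)+\eta(x)\right)u_0(x)+\sum_{j\neq k}v_ju_0(x+e_j)\Big)+v_k^2n_k(y)\\
&=v_k^2\left(n_k(y)-2u_0(x+e_k)\right).
\end{align*}
This equals $-v_k^2u_0(x+e_k)\leq0$ if $k$ is soft, and $-2\eps v_k^2u_0(x+e_k)=-r(y)$ if $k$ is stiff.
\end{proof}

Taking $u=0$ turns \Cref{prop:bochner} into a maximum principle for $M$. Note that $sW$ is $(s\alpha,s\beta)$-convex for $s\geq0$.

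\begin{proposition}\label{prop:continuity}
Let $W$ be $(\alpha,\beta)$-convex and fix $\eps$. Suppose that, for each $s\in(0,1]$, all of the coefficients $c_i(x)$ formed from $L+sW$ and the constants $(s\alpha,s\beta)$ are positive. Then the truncated modulus $M(x)$ of the ground state of $L+W$ is positive definite for all $x\in S$.
\end{proposition}

\begin{proof}
The ground state of $L+sW$ is continuous in $s$, and hence so are the finitely many matrices $M(x)$. Translate $S$ to $\prod_i\{1,\dots,m_i\}$ and put $\theta_i=\pi/(m_i+1)$. At $s=0$ the ground state is proportional to $\prod_i\sin(\theta_ix_i)$. Then $\Omega(x)$ is diagonal, with $\Omega_{ii}(x)=\sin^2\theta_i/\sin^2(\theta_i(x_i+1))>0$, so every $M(x)$ is positive definite.

If the conclusion fails, there is a least $s\in(0,1]$ at which some $M(x)$ has a null vector $w\neq0$. At this $s$ we have $M(y)\succeq0$ for all $y$. Apply \Cref{prop:bochner} with $u=0$, for which $f$ and $G$ vanish identically. It gives $0\geq\sum_ic_i(x)w_i^2$, a contradiction.
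\end{proof}

\concave*
\begin{proof}
Let $\eps=\sqrt{\beta/2}$. The hypothesis reads $\alpha>\beta\eps$, and together with $\alpha\leq\beta$ it forces $0<\eps<1$. By \cref{eqn:clower}, the coefficients for $sW$ are at least $s(\alpha-\beta\eps)>0$. \Cref{prop:continuity} now shows that
\begin{equation}\label{eqn:Mpositive}
M(x)\ \text{is positive definite, for every $x\in S$ and in every frame.}
\end{equation}
Let $K_{ij}=-\log(1-M_{ij}(x))$. The series $-\log(1-z)=z+z^2/2+\dots$ gives $K\succeq M(x)$. Off the diagonal, $K_{ij}=-\Delta_{e_i}\Delta_{e_j}\log u_0(x)$. On the diagonal, $M_{ii}\leq\Omega_{ii}$ gives the inequality in \cref{eqn:convex}.
\end{proof}

\subsection{The spectral gap}\label{sec:gap}
In this subsection $\gamma=\gamma(H)$ and $f=u_1/u_0$, so that $\E(f)=\gamma\sum_xu_1(x)^2>0$.

\begin{proposition}\label{prop:summed}
Let $W$ be $(\alpha,\beta)$-convex. Suppose that every $M(x)$ is positive definite and every $c_i(x)$ is positive. Then
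\begin{equation*}
\gamma^2\sum_{x\in S}\sum_{i\in I(x)}\frac{u_0(x)^2}{c_i(x)}\left(\Delta_{e_i}f(x)\right)^2\geq2\,\E(f).
\end{equation*}
\end{proposition}

\begin{proof}
At each $x$, apply \Cref{prop:bochner} with $u=u_1$ and $w=M(x)^{-1}\nabla f(x)$. We have
\begin{equation*}
2\gamma G(x)=2\gamma\langle w,\nabla f(x)\rangle\leq\sum_{i\in I(x)}\Big(c_i(x)w_i^2+\frac{\gamma^2}{c_i(x)}\left(\Delta_{e_i}f(x)\right)^2\Big).
\end{equation*}
Multiply \cref{eqn:bochner} by $u_0(x)$ and sum over $x$. The left side sums to zero by antisymmetry, and the last term sums to $2\E(f)$.
\end{proof}

The sum in \Cref{prop:summed} weights an edge $\{x,y\}$ by $u_0(x)^2$, whereas $\E(f)$ weights it by $u_0(x)u_0(y)$. The ratio of these weights can be arbitrarily large. The next proposition shows that, for a low eigenvector, the two sums are nevertheless close. Its proof uses the summation over lattice squares from \cite{BCDP}.

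\begin{proposition}\label{prop:weights}
Suppose that $M(x)\succeq0$ for every $x\in S$ and in every frame. Let $\eps'=1-\sqrt{1-\eps}$ and
\begin{equation*}
Z=\sum_{x\in S}\sum_{y\sim x}u_0(y)^2\left(f(y)-f(x)\right)^2.
\end{equation*}
Then $(1-2\eps')Z\leq(2+\gamma)\,\E(f)$.
\end{proposition}

\begin{proof}
For $x\in S$ and $a\in\mathcal{K}$, let $Y_a(x)=u_0(x+a)\Delta_af(x)$ if $x+a\in S$, and $Y_a(x)=0$ otherwise. By \cref{eqn:eigen}, $\sum_aY_a(x)=-\gamma u_1(x)$. Squaring and summing over $x$ gives
\begin{equation}\label{eqn:square}
\gamma\,\E(f)=Z+\sum_x\sum_{a}Y_aY_{-a}+\sum_x\sum_{a\perp b}Y_aY_b,
\end{equation}
where the last sum is over ordered pairs of orthogonal generators.

Since the diagonal of $M$ is non-negative, $u_0(x+a)u_0(x-a)\leq u_0(x)^2$. When $x\pm a\in S$, it follows that
\begin{equation*}
2\lvert Y_aY_{-a}\rvert\leq u_0(x)u_0(x+a)\left(\Delta_af(x)\right)^2+u_0(x)u_0(x-a)\left(\Delta_{-a}f(x)\right)^2.
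\end{equation*}
So the middle term of \cref{eqn:square} is at least $-2\E(f)$.

For $a\perp b$ with $x+a,\,x+b\in S$, put
\begin{equation*}
d_{ab}(x)=\frac{u_0(x)u_0(x+a+b)}{u_0(x+a)u_0(x+b)}.
\end{equation*}
Then $\sqrt{d_{ab}}\,Y_aY_b=R\,\Delta_af(x)\Delta_bf(x)$, where $R^2$ is the product of $u_0$ over the four corners of the square spanned at $x$ by $a$ and $b$. The factor $R$ is the same at all four corners. The four products $\Delta_af\,\Delta_bf$, each taken along the two sides that meet at a corner, add up to $(\Delta_a\Delta_bf(x))^2$. Hence
\begin{equation*}
\sum_x\sum_{a\perp b}Y_aY_b\geq\sum_x\sum_{a\perp b}\left(1-\sqrt{d_{ab}}\right)Y_aY_b.
\end{equation*}
Fix $x$ and a frame. The function $1-\sqrt{1-z}$ has non-negative Taylor coefficients. Applied entrywise to $M(x)$, it gives a positive semidefinite matrix with off-diagonal entries $1-\sqrt{d_{a_ia_j}}$ and diagonal entries at most $\eps'$. Therefore
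\begin{equation*}
\sum_{i\neq j}\left(1-\sqrt{d_{a_ia_j}}\right)Y_{a_i}Y_{a_j}\geq-\eps'\sum_iY_{a_i}^2.
\end{equation*}
Average over the $2^n$ frames. A given orthogonal pair occurs in a quarter of them, and a given generator in half. It follows that the last term of \cref{eqn:square} is at least $-2\eps'Z$. Thus $\gamma\E(f)\geq Z-2\E(f)-2\eps'Z$.
\end{proof}

\gapbound*
\begin{proof}
We may assume that $2\alpha>5\beta^{3/2}$ and $\gamma^2<2\alpha$, since otherwise there is nothing to prove. As $\alpha\leq\beta$, this gives $0<\beta<4/25$. Let $\eps=\sqrt{\beta/2}<3/10$ and $\kappa=\alpha-\beta\eps>0$. Then \cref{eqn:Mpositive} holds, and $c_i(x)\geq\kappa$ by \cref{eqn:clower}.

Apply \Cref{prop:summed} in the frames $(e_i)$ and $(-e_i)$ and add the results. Each edge appears once with the weight of each endpoint, so $\gamma^2Z\geq4\kappa\,\E(f)$. Our range of $\eps$ gives $2\eps'\leq1.1\,\eps<1$, and $\gamma<\sqrt{2\beta}=2\eps$. By \Cref{prop:weights},
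\begin{equation*}
\gamma^2\geq2\kappa\,\frac{1-2\eps'}{1+\gamma/2}\geq2\kappa\left(1-2.1\,\eps\right)\geq2\alpha-6.2\,\beta\eps\geq2\alpha-5\beta^{3/2}.\qedhere
\end{equation*}
\end{proof}

\Cref{thm:gap} also holds on all of $\Z^n$ if $W(x)\to\infty$ as $\lvert x\rvert\to\infty$. Indeed, by the min-max principle, the eigenvalues on an exhausting sequence of boxes converge to those on $\Z^n$.

\subsection{Example 1: The lattice oscillator}\label{sec:oscillator}
Take $W(x)=\alpha x^2/2$ on $\Z$, so that $\beta=\alpha$. The Fourier transform turns the eigenvalue problem into Mathieu's equation with parameter $8/\alpha$. The expansion of its characteristic values \cite[Eq.~28.8.1]{DLMF} gives $\gamma=\sqrt{2\alpha}-\alpha/8+O(\alpha^{3/2})$ as $\alpha\to0$. Hence
\begin{equation*}
\gamma^2=2\alpha-\frac{\sqrt2}{4}\,\alpha^{3/2}+O(\alpha^2).
\end{equation*}
The potential $\alpha\lvert x\rvert^2/2$ on $\Z^n$ has the same gap. So neither the constant $2$ nor the exponent $3/2$ in \Cref{thm:gap} can be improved, in any dimension.

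\subsection{Example 2: Hypercube graphs}\label{sec:hypercube}
On the hypercube every index is stiff, and all of the curvature comes from the Laplacian.

\hypercube*
\begin{proof}
By continuity of the bound in $\beta$, we may assume that $\beta>0$. The diagonal condition in \cref{eqn:convex} is vacuous. Subtracting the least eigenvalue from the interaction matrix and restricting to $I(x)$ therefore shows that $W$ is $(0,\beta)$-convex.

For $i\in I(x)$ we have $\Omega_{ii}(x)=1$ and $x-e_i\notin S$. Choose $\eps=1-\beta/3\geq2/3$. Then \cref{eqn:c} and the inequality of arithmetic and geometric means give
\begin{equation*}
c_i(x)=-\beta+\eps(1-\eps)\rho_i+\frac{2\eps}{\rho_i}
\geq\frac1{\rho_i}\Big(2\eps-\frac{\beta^2}{4\eps(1-\eps)}\Big)
\geq\frac1{\rho_i}\Big(2-\frac{2\beta}{3}-\frac{9\beta}{8}\Big)
\geq\frac{2(1-\beta)}{\rho_i}.
\end{equation*}
The same lower bound holds for $sW$ with $0<s\leq1$, so \Cref{prop:continuity} applies. Since $u_0(x)^2\rho_i(x)=u_0(x)u_0(x+e_i)$, \Cref{prop:summed} gives $\gamma^2\E(f)\geq4(1-\beta)\E(f)$.
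\end{proof}

For the transverse-field Ising model, $W=-\frac12\sum_{i\neq j}J_{ij}\sigma_i\sigma_j-\sum_ih_i\sigma_i$ with $\sigma_i=2x_i-1$, one can take $\beta=4(\lambda_{\max}(J)-\lambda_{\min}(J))$. The gap of the mean-field ferromagnet closes at $\beta=4$ as $n\to\infty$ \cite{BJ}. Thus the threshold in \Cref{thm:hypercube} is within a factor of $4$ of the best possible.

\section{Convex Potentials and the Diameter}\label{sec:diameter}
\subsection{A diameter bound}
Because \Cref{thm:gap} has the correct square-root dependence on $\alpha$ even when $\alpha\ll\beta$, we can trade strict convexity for a bound on the diameter.

\diameter*
\begin{proof}
Let $z$ be the center of $S$ and put $\tau=32/D^4$. Since $D\geq14$, we have $\tau\leq D^{-8/3}$. The potential $W'=W+\tau\lvert x-z\rvert^2/2$ is $(\tau,\beta+\tau)$-convex, so \Cref{thm:gap} gives
\begin{equation*}
\gamma(L+W')^2\geq\frac{64-5\cdot2^{3/2}}{D^4}\geq\frac{49}{D^4}.
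\end{equation*}
On $S$ we have $0\leq W'-W\leq\tau D^2/8=4/D^2$. By the min-max principle, $\gamma(L+W)\geq7/D^2-4/D^2$.
\end{proof}

\subsection{Example 3: A convex potential with an exponentially small gap}
The obstruction is a straight valley at a small angle to a lattice axis. Its floor passes through lattice points at both ends and between two rows in the middle. The lattice therefore sees a double well.

\counter*
\begin{proof}
Let $b=\beta/3$. For $s\in\R$, let $E(s)$ be the lowest eigenvalue of the operator $T_s=L+b(j-s)^2$ on $\ell^2(\Z)$, where $j$ denotes the coordinate. Under the Fourier transform, $E$ is the lowest band function of the periodic operator $-b\,d^2/d\theta^2+2-2\cos\theta$. Hence $E$ is continuous and $E(s)>E(0)$ for $0<s<1$ \cite[Theorem XIII.89]{RS}. Define $\delta>0$ by
\begin{equation*}
4\delta=\min_{1/4\leq s\leq3/4}E(s)-E(0).
\end{equation*}
Choose an integer $R\geq1$ and a unit vector $\phi$ supported in $\{1-R,\dots,R\}$ such that $\langle\phi,T_0\phi\rangle\leq E(0)+\delta$. On $S=\{-m,\dots,m\}\times\{1-R,\dots,R\}$, which has center $z=(0,1/2)$, let
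\begin{equation*}
W(x)=b\left(x_2-s(x_1)\right)^2+\frac{\delta}{m^2}\lvert x-z\rvert^2,\qquad s(x_1)=\frac12+\frac{x_1}{2m}.
\end{equation*}
For large $m$, this potential is $(2\delta/m^2,\beta)$-convex and $S$ has diameter at most $3m$.

Let $\chi$ be the normalized Dirichlet ground state of the path $\{-m,\dots,-m+\lfloor\sqrt m\rfloor\}$, on which $s(x_1)=O(m^{-1/2})$. The trial vector $\chi(x_1)\phi(x_2)$ shows that $\lambda_0\leq E(0)+2\delta+o(1)$. Hence $\lambda_0\leq E(0)+3\delta$ for large $m$.

Let $F(x_1)$ be the $\ell^2$-norm of the column $u_0(x_1,\cdot)$. If $\lvert x_1\rvert\leq m/2$, then $s(x_1)\in[1/4,3/4]$. Pairing the eigenvalue equation with this column gives
\begin{equation*}
(2+\delta)F(x_1)\leq F(x_1-1)+F(x_1+1).
\end{equation*}
Since $F\leq1$, iteration yields $F(x_1)\leq(1+\delta/2)^{-m/2}$ for $\lvert x_1\rvert\leq1$.

Finally, take $f(x)=\operatorname{sign}(x_1)$. The map $x\mapsto2z-x$ preserves $S$ and $W$, so $\sum_xu_0^2f=0$. Moreover, $\sum_xu_0^2f^2=1-F(0)^2\geq1/2$ and $\E(f)\leq F(0)(F(1)+F(-1))$. Therefore $\gamma(H)\leq4(1+\delta/2)^{-m}$, and any sufficiently small $c$ will do.
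\end{proof}

\section{Discussion and Future Work}
On a lattice, convexity of the potential controls the concavity of the ground state and the spectral gap up to an error that does not accumulate with the dimension. This gives uniform gaps along adiabatic paths. For example, if $W$ is $(\alpha,\beta)$-convex with $\alpha>0$, then $L+sW$ has gap at least $\sqrt{s\alpha}$ for all $0<s\leq\alpha^2/(25\beta^3)$, whatever the number of variables.

Several questions remain open. The exponent $3/2$ is optimal when $\alpha=\beta$, but for $\alpha\ll\beta$ we do not know the least $\alpha$ that guarantees a gap of order $\sqrt\alpha$. \Cref{thm:gap} shows that a multiple of $\beta^{3/2}$ suffices, while \Cref{thm:counter} shows only that the threshold is positive. \Cref{thm:diameter} has the order of the bound in \cite{AC} but not its constant $3\pi^2$. Reaching that constant will probably require a two-point version of \Cref{prop:bochner}. Finally, our hypothesis concerns second differences of $W$. It would be useful to know whether a dimension-free bound holds for every restriction to $\Z^n$ of a function on $\R^n$ whose ordinary Hessian lies between $\alpha$ and $\beta$.

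\end{document}
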